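\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathbb D}
\newcommand{\h}{\mathscr H}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\z}{\zeta}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ri}{{\rm i}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\OL}{{\rm OL}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Krein's trace formula with an operator weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
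Let $U$ and $V$ be unitary operators with trace class difference, and let $X$ be a bounded operator that commutes with $U$ modulo the trace class. We prove that there is an integrable function $\bxi_X$ such that $\trace\big(X(f(U)-f(V))\big)=\int_\T f'\bxi_X\,d\z$. The formula holds for all operator Lipschitz functions $f$, and also for every Lipschitz function for which the operator on the left is of trace class. The condition on $X$ is optimal in the scale of normed ideals, and our estimate of $\|\bxi_X\|_{L^1}$ has the optimal order. We also obtain such a formula for contractions.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

The spectral shift function goes back to I.M. Lifshits \cite{L} and M.G. Krein \cite{Kr1}, who considered self-adjoint operators. In \cite{Kr2} Krein turned to unitary operators $U$ and $V$ whose difference lies in the trace class $\bS_1$. He constructed an integrable function $\bxi$ on the unit circle $\T$ such that
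\begin{equation}\label{Krein}
\trace\big(f(U)-f(V)\big)=\int_\T f'(\z)\bxi(\z)\,d\z
\end{equation}
whenever the Fourier series of $f'$ converges absolutely.

Peller \cite{Pe1} extended \eqref{Krein} to the Besov class $B^1_{\infty,1}$. One cannot take all Lipschitz functions, since $f(U)-f(V)$ may then fail to be of trace class. This phenomenon was discovered by Farforovskaya \cite{F}; for the weak type estimates that remain true, see \cite{NP} and \cite{CPSZ}. Aleksandrov and Peller \cite{AP2} proved that \eqref{Krein} holds for all pairs with $U-V\in\bS_1$ exactly when $f$ belongs to the class $\OL(\T)$ of {\it operator Lipschitz functions}, that is, when $\|f(U)-f(V)\|\le{\rm const}\,\|U-V\|$ for all unitary $U$ and $V$. The self-adjoint version is due to Peller \cite{Pe2}. Later the result was carried over to contractions by Malamud, Neidhardt and Peller \cite{MNP1}, \cite{MNP2}, and to relatively trace class perturbations in \cite{AP3}.

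These theorems concern the full trace of $f(U)-f(V)$. They give no formula for the part of the trace that comes from a given spectral subspace of $U$. More generally, given a bounded operator $X$, which we call a {\it weight}, one can look for a formula
\begin{equation}\label{main}
\trace\Big(X\big(f(U)-f(V)\big)\Big)=\int_\T f'(\z)\bxi_X(\z)\,d\z .
\end{equation}
For smooth $f$ it always holds with some distribution $\bxi_X$. Two problems arise.

\medskip
(a) {\it For which weights is $\bxi_X$ an integrable function?}

(b) {\it For such a weight, for which $f$ is \eqref{main} true?}
\medskip

Write $[U,X]=UX-XU$, and let
$$
\E(U)=\{X:\ X\text{ is bounded and }[U,X]\in\bS_1\}
$$
be the commutant of $U$ modulo the trace class; such algebras were studied by Voiculescu, see \cite{V}. Our main result is Theorem \ref{T1}. It says that {\it $\bxi_X$ is integrable for every $X\in\E(U)$, with
\begin{equation}\label{est}
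\|\bxi_X\|_{L^1}\le C\Big(\|X\|\,\|U-V\|_1+\big(\|X\|\,\|U-V\|_1\,\|[U,X]\|_1\big)^{1/2}\Big),
\end{equation}
and \eqref{main} holds for every Lipschitz $f$ such that $X(f(U)-f(V))\in\bS_1$.} Here $\|\cdot\|_p$ is the norm of the Schatten class $\bS_p$. The letter $C$ denotes absolute constants, and all Hilbert spaces are separable. The theorem of \cite{AP2} is the case $X=I$, $f\in\OL(\T)$.

The result is sharp in two respects. The ideal $\bS_1$ in the condition on $[U,X]$ cannot be replaced by any larger symmetrically normed ideal, and the square root growth in \eqref{est} is attained. We do not claim that $X\in\E(U)$ is necessary for an individual weight.

Estimate \eqref{est} has a dual form, which applies to all Lipschitz functions: $f(U)-f(V)$ is the sum of a trace class operator and the commutator of $U$ with a compact operator, and the trace of the first summand is $\int_\T f'\bxi\,d\z$. Consequently, if $\{e_n\}$ is an orthonormal basis of eigenvectors of $U$, then
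\begin{equation}\label{diag}
\sum_n\big|\big((f(U)-f(V))e_n,e_n\big)\big|\le C\|f'\|_{L^\infty}\|U-V\|_1 .
\end{equation}
We also obtain a trace formula for operators acting on two different spaces.

The proof in \cite{AP2} follows Birman and Solomyak \cite{BS}. It rests on the fact that the trace of a double operator integral depends only on the diagonal values of its symbol, and a weight destroys this property. We proceed differently. We pass to the real line, add an absorbing term $-\ri s\rho$ to the operators, and integrate over the strength $s$ of the absorption.

Several ingredients are borrowed. The resolvent bounds provided by absorption come from Kato's theory of smooth operators \cite{Ka}, and auxiliary dissipative operators were used in perturbation theory by Naboko \cite{Na}. Inequality \eqref{prod} below is the device of Calder\'on's proof of the commutator theorem \cite{C}. Lemma \ref{Bell} is in the spirit of the Bellman function method for two weight inequalities \cite{NTV}, and it uses Alberti's formula for the transition probability \cite{Al}.

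In \S\,\ref{prel} we collect the necessary facts on Hardy classes and resolvents. The key estimate is proved in \S\,\ref{square}, and in \S\,\ref{res} it is turned into a trace formula for resolvents. The main result is established in \S\,\ref{unit}, and its sharpness in \S\,\ref{sharp}. Finally, in \S\,\ref{contr} we obtain a weighted version of the trace formula of \cite{MNP1} for contractions.

\section{\bf Hardy classes and accumulative operators}\label{prel}

We write $z=x+\ri y$ for points of the upper half-plane $\C_+$. Double integrals are taken over $\C_+$ unless another domain is indicated. Let $H^2(\bS_2)$ be the Hardy class of $\bS_2$-valued analytic functions in $\C_+$. For $F$ in this class,
\begin{equation}\label{LP}
\|F\|_{H^2}^2=\sup_{y>0}\int_\R\|F(x+\ri y)\|_2^2\,dx=4\iint\|F'\|_2^2\,y\,dx\,dy,
\end{equation}
and the nontangential maximal function of $\|F\|_2$ has $L^2$ norm at most $C\|F\|_{H^2}$.

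For a scalar analytic function $G$ in $\C_+$, put
$$
\|G\|_*=\int_\R\Big(\iint_{|x-t|<y}|G(z)|^2\,dx\,dy\Big)^{1/2}dt .
$$
We use Calder\'on's theorem on the area integral (\cite{C}; see also \cite{FS}):

\medskip
{\it If $\|G\|_*<\infty$, then $G=\Psi'$, where $\Psi\in H^1(\C_+)$ and $\|\Psi\|_{H^1}\le C\|G\|_*$.}
\medskip

Let $F\in H^2(\bS_2)$ and let $\Gamma$ be an analytic $\bS_2$-valued function. Bounding $F$ in each cone by its maximal function and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{prod}
\|\trace(F\Gamma)\|_*\le C\|F\|_{H^2}\Big(\iint\|\Gamma\|_2^2\,y\,dx\,dy\Big)^{1/2}.
\end{equation}

A bounded operator $T$ is called {\it accumulative} if $\im T\le0$. Its resolvent $R=R_T(z)=(T-z)^{-1}$ is analytic in $\C_+$ and satisfies $\|R\|\le1/y$, $R'=R^2$ and
\begin{equation}\label{ImR}
\im R=R^*(y-\im T)R=R(y-\im T)R^*\ge0 .
\end{equation}
By the Herglotz theorem,
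$$
R(z)=\int_\R\frac{d\F(t)}{t-z},\qquad z\in\C_+,
$$
where $\F$ is a positive operator measure with $\F(\R)=I$, the {\it semi-spectral measure} of $T$.

\begin{lem}\label{smooth}
Let $0\le\s\le-\im T$ and $Y\in\bS_2$. Then the functions $\s^{1/2}RY$ and $YR\s^{1/2}$ belong to $H^2(\bS_2)$ and have norms at most $\sqrt\pi\,\|Y\|_2$. The measure $(\F(\cdot)e,e')$ is absolutely continuous if $e$ or $e'$ lies in the range of $\s^{1/2}$.
\end{lem}

\Pf By \eqref{ImR}, both $\|\s^{1/2}Re\|^2$ and $\|\s^{1/2}R^*e\|^2$ are at most $\im(Re,e)$. The integral of the last function over any horizontal line is $\pi\|e\|^2$. This gives the first assertion. In the second one, the Cauchy integral $(Re,e')$ of the measure belongs to $H^2(\C_+)$, and the theorem of F. and M. Riesz applies. \bl

\medskip

If $X$ is a bounded operator and $M=[T,X]$, then $[X,R]=RMR$. Therefore
\begin{equation}\label{RXR}
RXR=R^2X+R^2MR=XR^2-RMR^2 .
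\end{equation}
When $M\in\bS_1$, we fix a factorization $M=M_1M_2$ with $\|M_1\|_2^2=\|M_2\|_2^2=\|M\|_1$ and put
\begin{equation}\label{F12}
F_1=\s^{1/2}RM_1,\qquad F_2=M_2R\s^{1/2}.
\end{equation}
By Lemma \ref{smooth}, $\|F_j\|_{H^2}^2\le\pi\|M\|_1$.

\section{\bf A square function estimate}\label{square}

In this section we prove the estimate on which the paper rests. What matters is that its right-hand side is linear in $\|[T,X]\|_1$.

\begin{thm}\label{SF}
Let $T$ be accumulative, and let $\s\in\bS_1$ satisfy $0\le\s\le-\im T$. Suppose that $\|X\|\le1$, $X\s X^*\le2\s$ and $[T,X]\in\bS_1$. Then
$$
\iint\big\|\s^{1/2}RXR\s^{1/2}\big\|_2^2\,y\,dx\,dy\le C\big(\|[T,X]\|_1+\trace\s\big).
$$
\end{thm}

We begin with a lemma on superharmonic operator functions; $\Delta$ denotes the Laplacian.

\begin{lem}\label{Bell}
Let $u$ and $v$ be smooth $\bS_1$-valued functions in $\C_+$ such that $u,v\ge0$ and $\Delta u,\Delta v\le0$. Suppose that
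$$
\|u^{1/2}v^{1/2}\|\le\lambda\quad\text{in }\C_+,\qquad \trace\big(u(\ri y)+v(\ri y)\big)\le\frac\kappa y\quad\text{for }y>0 .
$$
Then
$$
\iint\trace(-v\Delta u)\,y\,dx\,dy\le\pi\lambda\kappa .
$$
\end{lem}

\Pf Let $\Omega$ be a disc whose closure lies in $\C_+$, and let $G_\Omega$ be its Green function for $-\Delta$. We claim that
\begin{equation}\label{Green}
\iint_\Omega G_\Omega(z,w)\trace(-v\Delta u)\,dx\,dy\le\lambda\trace\big(u(w)+v(w)\big),\qquad w\in\Omega .
\end{equation}
The proof uses the bound $\|u^{1/2}v^{1/2}\|\le\lambda$ only in $\Omega$.

Assume first that the values of $u$ and $v$ are invertible matrices. Put $\omega=(u^{1/2}vu^{1/2})^{1/2}$ and $\Phi=2\trace\omega$. The function $\Phi$ is smooth. For every positive definite matrix $g$,
\begin{equation}\label{fid}
\Phi=2\|v^{1/2}u^{1/2}\|_1\le2\|v^{1/2}g^{-1/2}\|_2\|g^{1/2}u^{1/2}\|_2\le\trace(gu+g^{-1}v).
\end{equation}
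Fix $z_0\in\Omega$, and let $g$ be the value of $u^{-1/2}\omega u^{-1/2}$ at $z_0$. At this point $\trace(gu)=\trace(g^{-1}v)=\trace\omega$, so \eqref{fid} is an equality. Also, at $z_0$ we have $v=u^{-1/2}\omega^2u^{-1/2}\le\lambda g$, since $\|\omega\|\le\lambda$. The function $\trace(gu+g^{-1}v)-\Phi$ has a minimum at $z_0$. Hence, at $z_0$,
$$
-\Delta\Phi\ge\trace(-g\Delta u)+\trace(-g^{-1}\Delta v)\ge\lambda^{-1}\trace(-v\Delta u).
$$
Since $\Phi\ge0$, Green's formula gives $\iint_\Omega G_\Omega(z,w)(-\Delta\Phi)\,dx\,dy\le\Phi(w)$. Together with \eqref{fid} for $g=I$, this proves \eqref{Green}.

In the general case, take orthogonal projections $P_n$ of rank $n$ that increase to $I$. Consider $u_n=P_nuP_n+n^{-2}P_n$ and $v_n=P_nvP_n+n^{-2}P_n$ on the range of $P_n$. These functions and their Laplacians converge to those of $u$ and $v$ in $\bS_1$, uniformly in $\Omega$. In particular, $\|u_n^{1/2}v_n^{1/2}\|\le\lambda+o(1)$ uniformly in $\Omega$, and \eqref{Green} follows in the limit.

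Letting $\Omega$ exhaust $\C_+$, we obtain \eqref{Green} with the Green function $G(z,w)=\frac1{2\pi}\log\big|\frac{z-\bar w}{z-w}\big|$ of $\C_+$. Now take $w=\ri\eta$ and multiply by $\eta$. Since $\eta G(z,\ri\eta)\to y/\pi$ as $\eta\to\infty$, Fatou's lemma gives the result. \bl

\medskip

{\bf Proof of Theorem \ref{SF}.} By \eqref{RXR} and \eqref{F12},
$$
\s^{1/2}RXR\s^{1/2}=\big(\s^{1/2}RX\s^{1/2}\big)'+F_1'F_2 .
$$
By \eqref{LP} and Lemma \ref{smooth}, the first term contributes at most $C\trace\s$. To treat the second, put $\tau=-\im T-\s\ge0$ and
$$
u=yM_1^*R^*RM_1,\qquad v=M_2R(y+\s)R^*M_2^* .
$$
By \eqref{ImR},
$$
u=M_1^*(\im R)M_1-F_1^*F_1-M_1^*R^*\tau RM_1,\qquad
v=M_2(\im R)M_2^*-M_2R\tau R^*M_2^* .
$$
The function $\im R$ is harmonic. For analytic $F$ we have $\Delta(F^*F)=4F'^*F'$ and $\Delta(FF^*)=4F'F'^*$. Hence
$$
-\Delta u\ge4F_1'^*F_1',\qquad\Delta v\le0,\qquad\trace(u+v)\le2\|M\|_1/y .
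$$

Next, $\|R(y+\s)^{1/2}\|^2\le\|\im R\|\le1/y$. Since $X(y+\s)X^*\le2(y+\s)$, we also have $\|RX(y+\s)^{1/2}\|^2\le2/y$. Therefore
$$
\|u^{1/2}v^{1/2}\|=\sqrt y\,\big\|RMR(y+\s)^{1/2}\big\|=\sqrt y\,\big\|[X,R](y+\s)^{1/2}\big\|\le1+\sqrt2 .
$$
Finally, $v\ge F_2F_2^*$, and so $4\|F_1'F_2\|_2^2\le\trace(-v\Delta u)$. By Lemma \ref{Bell}, the second term contributes at most $C\|M\|_1$. \bl

\section{\bf A trace formula for resolvents}\label{res}

In this section we construct a weighted spectral shift function on the real line.

\begin{thm}\label{TR}
Let $A$ and $B$ be accumulative operators, and let $\|X\|\le1$. Suppose that $a=\|[A,X]\|_1$ and $b=\|A-B\|_1$ are finite. Then there is $\xi\in L^1(\R)$ such that $\|\xi\|_{L^1}\le C\sqrt{b(a+b)}$ and
\begin{equation}\label{resf}
\trace\Big(X\big(R_A(z)-R_B(z)\big)\Big)=-\int_\R\frac{\xi(t)\,dt}{(t-z)^2},\qquad z\in\C_+ .
\end{equation}
If $A$ and $B$ are self-adjoint, then $\xi$ can be chosen so that, in addition,
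\begin{equation}\label{saf}
\trace\Big(X\big(g(A)-g(B)\big)\Big)=\int_\R g'(t)\xi(t)\,dt,\qquad g\in C_c^\infty(\R).
\end{equation}
\end{thm}

\Pf We may assume that $b>0$. Put $K=A-B$, $m=a+b$, $s_0=m/b\ge1$ and
$$
\rho=\sum_{n\ge0}2^{-n}X^n\big(|K|+|K^*|\big)X^{*n}.
$$
Then $\trace\rho\le4b$ and $X\rho X^*\le2\rho$. Since $|K|\le\rho$ and $|K^*|\le\rho$, we can write $K=\rho^{1/2}\theta\rho^{1/2}$ with $\|\theta\|\le1$. We work with the operators
\begin{equation}\label{fam}
T=B+tK-\ri s\rho,\qquad0\le t\le1,\quad0<s\le s_0 .
\end{equation}
Each of them satisfies the hypotheses of Theorem \ref{SF} with $\s=s\rho$. Moreover,
$$
\trace\s\le4sb\le4m,\qquad\|[T,X]\|_1\le a+2b+8sb\le10m .
$$

{\it Step 1. Second derivatives.} Let $D_j=\rho^{1/2}\theta_j\rho^{1/2}$ with $\|\theta_j\|\le2$, $j=1,2$. For $T$ of the form \eqref{fam},
$$
\trace(XRD_1RD_2R)=s^{-2}\trace\big(\theta_1\s^{1/2}R\s^{1/2}\theta_2\cdot\s^{1/2}RXR\s^{1/2}\big).
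$$
By Lemma \ref{smooth}, $\|\s^{1/2}R\s^{1/2}\|_{H^2}^2\le4\pi sb$. Thus \eqref{prod} and Theorem \ref{SF} give
\begin{equation}\label{second}
\big\|\trace(XRD_1RD_2R)\big\|_*\le Cs^{-3/2}\sqrt{bm}.
\end{equation}

Let us write $G_1\equiv G_2$ if $\|G_1-G_2\|_*\le C\sqrt{bm}$. Let $R_s$ denote the resolvent of $B-\ri s\rho$.

\medskip

{\it Step 2. Integration over $0<s\le1$.} Let $W$ be one of the operators $A$, $B$, and put $D=B-\ri\rho-W$. Thus $D=-K-\ri\rho$ or $D=-\ri\rho$, and $W+sD$ has the form \eqref{fam} with the same $s$. Taylor's formula at $s=1$ reads
$$
R_W-R_1=R_1DR_1+2\int_0^1s\,R_{W+sD}\,D\,R_{W+sD}\,D\,R_{W+sD}\,ds .
$$
Subtract the formula for $B$ from the formula for $A$. Since $\int_0^1s^{-1/2}ds<\infty$, estimate \eqref{second} and Minkowski's inequality yield
$$
\trace\big(X(R_A-R_B)\big)\equiv-\trace(XR_1KR_1).
$$

{\it Step 3. Integration over $1\le s\le s_0$.} We have
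$$
\frac d{ds}\big(R_sKR_s\big)=\ri R_s\rho R_sKR_s+\ri R_sKR_s\rho R_s .
$$
Since $\int_1^\infty s^{-3/2}ds<\infty$, estimate \eqref{second} yields
$$
\trace(XR_1KR_1)\equiv\trace(XR_{s_0}KR_{s_0}).
$$

{\it Step 4. The endpoint.} Now let $T=B-\ri s_0\rho$, $R=R_{s_0}$ and $N=\frac12(XK+KX)$. Averaging the two expressions in \eqref{RXR}, we get
$$
\trace(XRKR)=\trace(NR^2)+\frac1{2s_0}\trace\big(\theta(F_1'F_2-F_1F_2')\big).
$$
By \eqref{LP} and \eqref{prod}, the last term has norm $\|\cdot\|_*$ at most $Cm/s_0=Cb$. Combining the four steps with Calder\'on's theorem, we obtain
$$
\trace\big(X(R_A-R_B)\big)=\Psi'-\trace(NR^2),\qquad\|\Psi\|_{H^1}\le C\sqrt{bm}.
$$

Let $\F$ be the semi-spectral measure of $T$, and let $\mu=\trace(N\F(\cdot))$. Then $\|\mu\|\le\|N\|_1\le b$. The ranges of $K$ and $K^*$ lie in the range of $\rho^{1/2}$. Applying Lemma \ref{smooth} to the terms of the Schmidt expansion of $K$, we see that $\mu$ is absolutely continuous. Since $\Psi(z)=\frac1\pi\int_\R(t-z)^{-1}\im\Psi(t)\,dt$, formula \eqref{resf} holds with
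$$
\xi=\frac{d\mu}{dt}-\frac1\pi\im\Psi .
$$

Suppose finally that $A$ and $B$ are self-adjoint. Passing to the real and imaginary parts of $X$, we may assume that $X=X^*$. Then $N=N^*$ and $\xi$ is real, so \eqref{resf} holds for all nonreal $z$. By the almost analytic extension formula, each $g\in C_c^\infty(\R)$ can be written as $g(t)=\iint_\C k(z)(t-z)^{-1}dx\,dy$, where $k$ has compact support and $k=O(y^2)$. Since $\|R_A-R_B\|_1\le b/y^2$, we can integrate \eqref{resf} against $k$. This gives \eqref{saf}. \bl

\section{\bf The weighted trace formula and Lipschitz functions}\label{unit}

We now come to the main result and its dual form.

\begin{thm}\label{T1}
Let $U$ and $V$ be unitary operators with $U-V\in\bS_1$, and let $X\in\E(U)$. There is a unique function $\bxi_X\in L^1(\T)$ with zero mean such that \eqref{main} holds for every Lipschitz function $f$ with $X(f(U)-f(V))\in\bS_1$. In particular, \eqref{main} holds for all $f\in\OL(\T)$. The function $\bxi_X$ satisfies \eqref{est}.
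\end{thm}

\begin{thm}\label{T2}
Let $U$ and $V$ be as above, let $f$ be a Lipschitz function on $\T$, and let $0<\e\le1$. Then
\begin{equation}\label{dec}
f(U)-f(V)=N+[U,Z],\qquad N\in\bS_1,\quad Z\text{ is compact},
\end{equation}
with $\|N\|_1\le C\e^{-1}\|f'\|_{L^\infty}\|U-V\|_1$ and $\|Z\|\le\e\|f'\|_{L^\infty}$. For every representation \eqref{dec} and every $X\in\E(U)$,
\begin{equation}\label{dectr}
\trace(XN)+\trace\big([X,U]Z\big)=\int_\T f'(\z)\bxi_X(\z)\,d\z .
\end{equation}
In particular, $\trace N=\int_\T f'\bxi\,d\z$.
\end{thm}

We need two lemmas. In the first one, and again in \S\,\ref{contr}, we use the following remark. Let $\ell$ be a linear functional on a space of smooth functions on $\T$ that vanish at $1$. Then
\begin{equation}\label{triv}
|\ell(f)|\le c\|f\|_{L^\infty}\ \text{ for all }f\quad\Longrightarrow\quad
\ell(f)=\int_\T f'\eta\,d\z\ \text{ with }\ \|\eta\|_{L^\infty}\le c .
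\end{equation}
To see this, represent $\ell$ by a measure and integrate by parts.

\begin{lem}\label{smoothf}
Under the hypotheses of Theorem \ref{T1}, there is a unique $\bxi_X\in L^1(\T)$ with zero mean such that \eqref{main} holds for $f\in C^\infty(\T)$. It satisfies \eqref{est}.
\end{lem}

\Pf Uniqueness follows by taking $f=\z^n$. We may assume that $\|X\|=1$ and $f(1)=0$. Put $a=\|[U,X]\|_1$ and $b=\|U-V\|_1$. By a partition of unity and rotations, it suffices to represent the left-hand side of \eqref{main} with $\psi f$ in place of $f$. Here $\psi$ is a fixed smooth function supported in the arc $\{e^{\ri t}:|t|\le\pi/3\}$.

Fix a smooth function $\chi$, $0\le\chi\le1$, that equals $1$ on this arc and vanishes on the left half of $\T$. Define $g\in C_c^\infty(\R)$ by $g(\sin t)=(\psi f)(e^{\ri t})$ for $|t|\le\pi/2$, and $g=0$ outside $[-1,1]$. Then $(\psi f)(\z)=\chi(\z)g(\im\z)$ on $\T$. With $A=\im U$ and $B=\im V$, this gives
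$$
(\psi f)(U)-(\psi f)(V)=\chi(U)\big(g(A)-g(B)\big)+\big(\chi(U)-\chi(V)\big)g(B).
$$
The last term has trace norm at most $Cb\|f\|_{L^\infty}$. Next, $\|A-B\|_1\le b$ and $\|[A,X\chi(U)]\|_1\le a$. Theorem \ref{TR}, applied with the weight $X\chi(U)$, gives
$$
\trace\Big(X\chi(U)\big(g(A)-g(B)\big)\Big)=\int_\T(\psi f'+\psi'f)(\z)\,\xi(\im\z)\,d\z,
$$
where $\|\xi\|_{L^1}\le C\sqrt{b(a+b)}$. The term containing $f'$ has the required form, because $\cos t\ge1/2$ on the arc. The other two terms are covered by \eqref{triv}. It remains to subtract from the resulting function its mean value. \bl

\begin{lem}\label{proj}
Let $U$ be a unitary operator.

{\rm(i)} Let $\mathscr L$ be a subspace of finite dimension $r$, and let $P$ be the orthogonal projection onto the smallest reducing subspace of $U$ containing $\mathscr L$. There are finite rank orthogonal projections $Q_k$ that increase to $P$ and satisfy $\|[U,Q_k]\|_1\le2r$.

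{\rm(ii)} If $Z$ is compact and $[U,Z]\in\bS_1$, then $\trace[U,Z]=0$.
\end{lem}

Both statements are known; the second is the unitary form of a lemma of Helton and Howe \cite{HH}.

\medskip

\Pf (i) Let $Q_k$ project onto the span of the subspaces $U^j\mathscr L$, $|j|\le k$. Then $[U,Q_k]=(I-Q_k)UQ_k-Q_kU(I-Q_k)$, and both terms are contractions of rank at most $r$.

(ii) The operators $[Q_k,U]$ are bounded in $\bS_1$ and tend strongly to $[P,U]=0$. Hence $\trace(P[U,Z])=\lim_k\trace([Q_k,U]Z)=0$. Now enlarge $\mathscr L$ so that $P$ increases to $I$. \bl

\medskip

{\bf Proof of Theorems \ref{T1} and \ref{T2}.} Let $\|f'\|_{L^\infty}\le1$. Put $L=f(U)-f(V)$, $b=\|U-V\|_1$ and
$$
\Lambda(X)=\int_\T f'\bxi_X\,d\z,\qquad X\in\E(U),
$$
where $\bxi_X$ is given by Lemma \ref{smoothf}. Approximating $f$ by its Fej\'er means, we see that $\Lambda(X)=\trace(XL)$ if $X$ has finite rank. By \eqref{est},
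\begin{equation}\label{eps}
|\Lambda(X)|\le C\e^{-1}b\|X\|+\frac\e2\|[U,X]\|_1,\qquad0<\e\le1 .
\end{equation}

We equip $\E(U)$ with the norm $\|X\|_\E=\|X\|+\|[U,X]\|_1$ and use its standard predual (cf. \cite{V}). Let $\mathscr K$ be the space of compact operators. The pairs $(X,[X,U])$, $X\in\E(U)$, form the annihilator of the subspace
$$
\big\{(-[U,Z],Z):\ Z\text{ has finite rank}\big\}\subset\bS_1\oplus\mathscr K .
$$
So $\E(U)$ is the dual of a quotient of $\bS_1\oplus\mathscr K$. Consequently, the functionals
\begin{equation}\label{pred}
X\mapsto\trace(XN)+\trace\big([X,U]Z\big),\qquad N\in\bS_1,\quad Z\in\mathscr K,
\end{equation}
form a norm closed subspace $\E_*$ of $\E(U)^*$. Moreover, if a functional in $\E_*$ is bounded by $c_1\|X\|+c_2\|[U,X]\|_1$ with $c_1,c_2>0$, then it has the form \eqref{pred} with $\|N\|_1\le2c_1$ and $\|Z\|\le2c_2$.

Let us show that $\Lambda\in\E_*$. Assume first that $U-V$ has finite rank $r$, and apply Lemma \ref{proj} to its range. Since $U^*-V^*=-U^*(U-V)V^*$, we have $U-V=P(U-V)P$. Hence $L=PLP$.

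By \eqref{eps} and the Hahn--Banach theorem in $\mathscr K\oplus\bS_1$, there is $N_\e\in\bS_1$ such that $|\Lambda(Y)-\trace(YN_\e)|\le\e\|[U,Y]\|_1$ for all $Y$ of finite rank. Therefore
\begin{equation}\label{appr}
\big|\Lambda(Q_kX)-\trace(Q_kXN_\e)\big|\le\e(1+2r)\|X\|_\E,\qquad X\in\E(U).
\end{equation}
The sequence $\trace(Q_kXN_\e)$ converges and $\e$ is arbitrary, so $\Lambda(Q_kX)$ converges. This is true for every Lipschitz function $f$. Since $L^1$ is weakly sequentially complete, $\bxi_{Q_kX}$ converges weakly in $L^1$. The limit is $\bxi_X$, because for smooth $f$ we have $\trace(Q_kXL)\to\trace(PXL)=\trace(XL)$. Passing to the limit in \eqref{appr}, we get
$$
\big|\Lambda(X)-\trace(XN_\e P)\big|\le\e(1+2r)\|X\|_\E .
$$
As $\E_*$ is closed, $\Lambda\in\E_*$.

In the general case, write $V=e^{\ri H}U$ with a self-adjoint $H\in\bS_1$. Put $V_n=e^{\ri H_n}U$, where the $H_n$ are finite rank self-adjoint operators tending to $H$ in $\bS_1$. The functions $\bxi_X$ of the pairs $(U,V)$ and $(U,V_n)$ differ by that of the pair $(V_n,V)$. By \eqref{est}, this difference tends to $0$ in $L^1$, uniformly for $\|X\|_\E\le1$. So again $\Lambda\in\E_*$.

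By \eqref{eps}, $\Lambda$ has the form \eqref{pred} with $\|N\|_1\le C\e^{-1}b$ and $\|Z\|\le\e$. Testing on finite rank operators $X$, we obtain \eqref{dec}, and \eqref{dectr} holds for this pair $(N,Z)$.

Any representation \eqref{dec} gives
\begin{equation}\label{XL}
XL=XN+[X,U]Z+[U,XZ].
\end{equation}
Apply Lemma \ref{proj}(ii) to the difference of two such identities. It shows that the left-hand side of \eqref{dectr} does not depend on the representation. This proves Theorem \ref{T2}.

If $XL\in\bS_1$, then the last term in \eqref{XL} is of trace class, and its trace is zero. Thus $\trace(XL)=\Lambda(X)$, which is \eqref{main}. Finally, $L\in\bS_1$ whenever $f\in\OL(\T)$, see \cite{AP1}. \bl

\begin{cor}
Let $U-V\in\bS_1$, and let $\{e_n\}$ be an orthonormal basis of eigenvectors of $U$. Then \eqref{diag} holds for every Lipschitz function $f$, and
$$
\sum_n\big((f(U)-f(V))e_n,e_n\big)=\int_\T f'(\z)\bxi(\z)\,d\z .
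$$
\end{cor}

\Pf Use Theorem \ref{T2} with $\e=1$, and note that $([U,Z]e_n,e_n)=0$. \bl

\begin{cor}\label{two}
Let $U$ and $V$ be unitary operators on $\h_1$ and $\h_2$. Let $Y:\h_2\to\h_1$ and $X:\h_1\to\h_2$ be bounded operators such that $UY-YV\in\bS_1$ and $XU-VX\in\bS_1$. Then there is $\eta\in L^1(\T)$ such that
$$
\trace\Big(X\big(f(U)Y-Yf(V)\big)\Big)=\int_\T f'(\z)\eta(\z)\,d\z,\qquad f\in\OL(\T).
$$
\end{cor}

\Pf Let $D=U\oplus V$. We regard $X$ and $Y$ as elements of $\E(D)$, so that the left-hand side is $\trace(X[f(D),Y])$. If $S=S^*\in\E(D)$ and $\|S\|<1$, then the binomial series shows that the unitary operators $S\pm\ri(I-S^2)^{1/2}$ belong to $\E(D)$. Hence $Y$ is a linear combination of unitary operators $W\in\E(D)$. For each of them,
$$
\trace\big(X[f(D),W]\big)=\trace\Big(WX\big(f(D)-f(WDW^*)\big)\Big),
$$
and Theorem \ref{T1} applies. \bl

\medskip

Taking $X=Y^{-1}$, we see that \eqref{Krein} holds, with a complex integrable $\bxi$, for any two operators with trace class difference each of which is similar to a unitary operator.

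\section{\bf Sharpness of the results}\label{sharp}

All the examples in this section use one pair of operators. Let $U$ be the bilateral shift, $Ue_j=e_{j+1}$, $j\in\mathbb Z$. Let $V=JUJ$, where $Je_j=e_j$ for $j\ge0$ and $Je_j=-e_j$ for $j<0$. Then $U-V$ has rank one.

\begin{thm}
For this pair the following statements hold.

{\rm(i)} For each positive integer $k$ there is an operator $X$ with $\|X\|=1$, $\|[U,X]\|_1=2k$ and $\|\bxi_X\|_{L^1}\ge c\sqrt k$, where $c>0$ is an absolute constant.

{\rm(ii)} Let $\mathfrak S$ be a symmetrically normed ideal not contained in $\bS_1$. There is a bounded operator $X$ with $[U,X]\in\mathfrak S$ such that no integrable function $\bxi_X$ satisfies \eqref{main} for all polynomials $f$.
\end{thm}

\Pf For a positive integer $n$ divisible by $4$, define $X_n$ by
$$
X_ne_j=w_je_{j-n},\qquad w_j=\max\{0,\,1-|4j/n-2|\}.
$$
The numbers $w_j$ vanish unless $n/4<j<3n/4$, and their sum is $n/4$. Since $[U,X_n]e_j=(w_j-w_{j+1})e_{j-n+1}$, this commutator has exactly $n/2$ nonzero singular values, all equal to $4/n$.

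For $l<0\le j$ we have $\big((f(U)-f(V))e_l,e_j\big)=2\widehat f(j-l)$. Therefore
$$
\trace\Big(X_n\big(f(U)-f(V)\big)\Big)=\frac n2\widehat f(n),\qquad\text{that is,}\qquad\bxi_{X_n}(\z)=\frac{\z^{-n}}{4\pi\ri}.
$$

Let $n_{m+1}\ge4n_m$. Then the operators $X_{n_m}$ have mutually orthogonal ranges and mutually orthogonal initial spaces, and the same is true of their commutators with $U$. To get (i), take $X=\sum_{m=1}^kX_{n_m}$ and recall that the $L^1$ and $L^2$ norms of lacunary polynomials are equivalent \cite[Ch.~V]{Z}.

To prove (ii), let $\phi(n)$ be the norm in $\mathfrak S$ of a projection of rank $n$. Averaging over permutations shows that $\phi(n)/n$ is nonincreasing, and that $\|Y\|_{\mathfrak S}$ is at least $\phi(n)/n$ times the sum of the $n$ largest singular values of $Y$. Since $\mathfrak S\not\subset\bS_1$, it follows that $\phi(n)/n\to0$. Thus $\|[U,X_n]\|_{\mathfrak S}\to0$, and we can choose the $n_m$ so that $\sum_m\|[U,X_{n_m}]\|_{\mathfrak S}<\infty$.

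Then $X=\sum_mX_{n_m}$ is a contraction and $[U,X]\in\mathfrak S$. Formula \eqref{main} forces the Fourier coefficient of $\bxi_X$ at each $-n_m$ to equal $1/(4\pi\ri)$. By the Riemann--Lebesgue lemma, $\bxi_X$ cannot be integrable. \bl

\medskip

Statement (i) also shows that the factor $\e^{-1}$ in Theorem \ref{T2} has the right order. Indeed, suppose that for every $f$ with $\|f'\|_{L^\infty}\le1$ one can achieve $\|Z\|\le\e$ and $\|N\|_1\le\beta$. Then \eqref{dectr} gives $\sqrt k\le C(\beta+k\e)$ for all $k$. Hence $\beta\ge c/\e$ for small $\e$.

\section{\bf The case of contractions}\label{contr}

Let $\OL_{\rm A}$ be the class of functions $f$ in the disc algebra such that $\|f(T_1)-f(T_0)\|\le{\rm const}\,\|T_1-T_0\|$ for all contractions $T_1$ and $T_0$. For such an $f$ there are functions $\alpha_n$ and $\beta_n$ in the disc algebra such that $\sum_n|\alpha_n|^2$ and $\sum_n|\beta_n|^2$ are bounded and
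\begin{equation}\label{Haag}
f(T_1)-f(T_0)=\sum_n\alpha_n(T_1)(T_1-T_0)\beta_n(T_0)
\end{equation}
for all contractions $T_1$ and $T_0$; see \cite[\S\,3.9]{AP1} and \cite[\S\,3]{MNP1}. For $X=I$, the following theorem is the main result of \cite{MNP1}.

\begin{thm}\label{T3}
Let $T_1$ and $T_0$ be contractions, and let $\|X\|\le1$. Suppose that $a=\|[T_1,X]\|_1$ and $b=\|T_1-T_0\|_1$ are finite. Then there is $\bxi_X\in L^1(\T)$ such that $\|\bxi_X\|_{L^1}\le C\sqrt{b(a+b)}$ and
\begin{equation}\label{cf}
\trace\Big(X\big(f(T_1)-f(T_0)\big)\Big)=\int_\T f'(\z)\bxi_X(\z)\,d\z,\qquad f\in\OL_{\rm A}.
\end{equation}
\end{thm}

\Pf {\it Step 1. Polynomials.} Let $f$ be an analytic polynomial with $f(1)=0$, and let $\mathbb P_+$ be the Riesz projection. By a partition of unity, it suffices to represent the left-hand side of \eqref{cf} with $\mathbb P_+(\psi f)$ in place of $f$. Here $\psi$ is a fixed smooth function supported in the interior of a closed arc $\gamma\ne\T$.

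Fix a function $\f$, analytic in the unit disc $\dd$ and smooth in its closure, such that $\im\f=0$ on $\gamma$ and $\im\f<0$ on $\T\setminus\gamma$. By Hopf's lemma, $\f'\ne0$ on $\gamma$. So $\f$ maps $\gamma$ diffeomorphically onto a real segment, and the divided difference $d(\tau,\z)=(\f(\tau)-\f(\z))/(\tau-\z)$ is smooth and has no zeros on $\gamma\times\overline\dd$. Put
$$
g(w)=\frac1{2\pi\ri}\int_\gamma\frac{(\psi f)(\tau)\f'(\tau)}{\f(\tau)-w}\,d\tau,\qquad\im w<0 .
$$
This is the Cauchy integral of a function in $C_c^\infty(\R)$. Hence $g$ is smooth in the closed lower half-plane and has bounded derivatives.

The function $g\circ\f-\mathbb P_+(\psi f)$ is obtained from $\psi f$ by an integral operator with the smooth kernel $\partial_\tau d/d$. The function $\mathbb P_+(\psi f)-\psi f=\mathbb P_+(\psi f)-\psi\mathbb P_+f$ is obtained from $f$ by an integral operator with the smooth kernel $(\psi(\tau)-\psi(\z))/(\tau-\z)$. So both functions have $C^2(\T)$ norm at most $C\|f\|_{L^\infty}$.

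For an analytic function $h$ we have
\begin{equation}\label{C2}
\|h(T_1)-h(T_0)\|_1\le b\sum_nn|\widehat h(n)|\le Cb\|h\|_{C^2(\T)} .
\end{equation}
By \eqref{triv}, we may therefore replace $\mathbb P_+(\psi f)$ with $g\circ\f$.

By von Neumann's inequality, the operators $A=\f(T_1)$ and $B=\f(T_0)$ are accumulative. As in \eqref{C2}, $\|A-B\|_1\le Cb$ and $\|[A,X]\|_1\le Ca$. Let $\xi$ be given by Theorem \ref{TR}. For $\delta>0$, the function $w\mapsto g(w-\ri\delta)$ is an integral of the functions $(w-z)^{-1}$ with $\im z=\delta$. We apply \eqref{resf} and let $\delta\to0$, using \eqref{C2}. This gives
$$
\trace\Big(X\big((g\circ\f)(T_1)-(g\circ\f)(T_0)\big)\Big)=\int_\R g'(t)\xi(t)\,dt .
$$
On $\R\setminus\f(\gamma)$ we have $|g'|\le C\|f\|_{L^\infty}$, and on $\gamma$ we have $|(g\circ\f)'-\psi f'|\le C\|f\|_{L^\infty}$. Hence the last integral equals $\pm\int_\gamma f'\psi\,(\xi\circ\f)\,d\z$ plus a linear functional bounded by $C\|\xi\|_{L^1}\|f\|_{L^\infty}$. By \eqref{triv}, we obtain a function $\bxi_X$ with the required bound such that \eqref{cf} holds for polynomials. It then holds for all functions analytic in a neighbourhood of $\overline\dd$.

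\medskip

{\it Step 2. Operator Lipschitz functions.} Let $f\in\OL_{\rm A}$. Put $f_r(\z)=f(r\z)$ and $L_r=f_r(T_1)-f_r(T_0)$ for $0<r\le1$. As $r\to1$, the functions $f_r'$ tend to $f'$ boundedly almost everywhere on $\T$. So it suffices to show that $\trace(XL_r)\to\trace(XL_1)$.

Let $K=T_1-T_0$, and let $P_j$ be the orthogonal projection onto the unitary part of $T_j$. By \eqref{Haag},
$$
L_r=P_1L_rP_0+r\sum_n\alpha_n(rT_1)\,(K-P_1KP_0)\,\beta_n(rT_0).
$$
Apply Corollary \ref{two} to the unitary parts of $T_1$ and $T_0$, with $P_1P_0$ and $P_0XP_1$ in place of $Y$ and $X$. It gives $\eta\in L^1(\T)$ such that $\trace(XP_1L_rP_0)=\int_\T f_r'\eta\,d\z$ for $0<r\le1$. This settles the first term.

The operator $K-P_1KP_0=(I-P_1)K+P_1K(I-P_0)$ is the sum of an absolutely convergent series of rank one operators $(\cdot,h_0)h_1$, in each of which $P_1h_1=0$ or $P_0h_0=0$. Such an operator contributes to the trace the quantity
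\begin{equation}\label{rk1}
r\sum_n\big(X\alpha_n(rT_1)h_1,\ \beta_n(rT_0)^*h_0\big).
\end{equation}
Passing to unitary dilations, we see that the sequences $\{\alpha_n(rT_1)h_1\}_n$ and $\{\beta_n(rT_0)^*h_0\}_n$ have norms in $\ell^2(\h)$ at most ${\rm const}\,\|h_1\|$ and ${\rm const}\,\|h_0\|$. As $r\to1$, they converge coordinatewise, and hence weakly.

If $P_1h_1=0$, then the spectral measure $\mu$ of the minimal unitary dilation of $T_1$ at $h_1$ is absolutely continuous \cite[Ch.~II]{SNF}. A bounded $\ell^2$-valued analytic function has radial limits in norm almost everywhere. Therefore
$$
\sum_n\big\|\alpha_n(rT_1)h_1-\alpha_n(T_1)h_1\big\|^2\le\int_\T\sum_n|\alpha_n(r\z)-\alpha_n(\z)|^2\,d\mu(\z)\to0 .
$$
In the same way, the second sequence converges in norm if $P_0h_0=0$. In both cases \eqref{rk1} is continuous at $r=1$. Summing over the rank one operators by dominated convergence, we obtain $\trace(XL_r)\to\trace(XL_1)$. \bl

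\end{document}
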